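\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{unnumberedproposition}{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\nll}{\not\ll}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\id}{id}

\title{The Street nerve of $\omega$-categories in Joyal's cell category $\Theta$}
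\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Street nerve of every object of Joyal's cell category $\Theta$, and of every iterated suspension of a strict $\omega$-category. For the free $3$-cell we obtain an exact count of simplices in terms of plane partitions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Overview of results}

The \emph{Street nerve} \cite{Street} of a strict $\omega$-category $\cC$ is the simplicial set $N\cC$ whose $m$-simplices are the $\omega$-functors from the $m$-th oriental to $\cC$. For $2$-categories it is the Duskin nerve \cite{Duskin}. Among its most basic inputs are the globular pasting diagrams, which form Joyal's cell category $\Theta=\bigcup_n\Theta_n$ \cite{Joyal,MZ,Berger}.

Ozornova and Rovelli \cite{ORDuskin} computed the nerves of the objects of $\Theta_2$. For a $1$-category $\cD$, they identified the $m$-simplices in the nerve of the suspension $\Sigma\cD$ with ``matrices'' $[k]\times[l]^{\op}\to\cD$, where $k+l=m-1$, and those of an $(r+1)$-point suspension with tuples of matrices. They deduced that the nerve of the free $2$-cell has two non-degenerate simplices in each dimension. Later, in \cite[\S1]{ORQuillen}, they treated a single suspension of an augmented directed complex $C$, where matrices are replaced by maps $O[k]\otimes O[l]^{\circ}\to C$ out of a tensor product of orientals. This tensor product is in general not an oriental, so the formula cannot simply be applied a second time. We know of no earlier description of the nerves of the objects of $\Theta_n$ for $n\ge3$, even for the free $3$-cell.

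In this paper we remove the restriction on the dimension. In the first new case the answer is governed by MacMahon's numbers
\[
\PP(A,B,C)=\prod_{i=1}^{A}\prod_{j=1}^{B}\frac{i+j+C-1}{i+j-1},
\]
which count plane partitions in a box. The following is proved in Section~\ref{sec:3cell}.

\begin{unnumberedproposition}
The Street nerve of the free $3$-cell has exactly $T_{m+1}-2T_m$ simplices of dimension $m$, where
\[
T_m=\sum_{\substack{p,q,r\ge0\\p+q+r=m}}\PP(p+1,q+1,r).
\]
The numbers of non-degenerate simplices are $2,2,4,12,42,174,858,\dots$, and they grow like $(27/16)^{m^2/6+O(m\log m)}$.
\end{unnumberedproposition}

The general description rests on finding the shapes that replace the rectangle $[k]\times[l]^{\op}$. We call them \emph{chambers}. An $n$-chamber $V$ of $[m]$ is a set of $n$-dimensional faces of the $m$-simplex that satisfies two parity conditions (Definition~\ref{def:chamber}). It is the vertex set of a directed graph whose edges are $(n+1)$-dimensional faces. This graph generates the $1$-skeleton of a free $\omega$-category $\cK(V)$, which has one generator for each face containing a member of $V$. A \emph{flag} is a sequence $V_0,\dots,V_n$ in which $V_j$ is a $j$-chamber and each member of $V_{j+1}$ contains a member of $V_j$. We prove the next statement as Theorem~\ref{thm:A}.

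\begin{thmalph}\label{ThmA}
Let $\cC$ be any $\omega$-category and $n\ge1$. An $m$-simplex of $N\Sigma^n\cC$ is given, in a unique way, by one of the following:
\begin{itemize}
\item a flag $V_0,\dots,V_n$ of chambers of $[m]$ and an $\omega$-functor $\cK(V_n)\to\cC$;
\item a flag $V_0,\dots,V_j$ with $j<n$ and an element of $\{0,1\}$.
\end{itemize}
Every $n$-chamber occurs as some $V_n$, and simplicial operators act by pullback.
\end{thmalph}

For $n=1$ this gives back the two results on suspensions quoted above. If $\cC=\cD$ is a $1$-category, one may hope that for every $n$ the simplices are, like matrices, diagrams in $\cD$ indexed by posets. We determine exactly how far this holds, in Theorem~\ref{thm:double} and Proposition~\ref{prop:counter}.

\begin{thmalph}\label{ThmB}
For a $1$-category $\cD$, an $m$-simplex of $N\Sigma^2\cD$ consists of one of $2^{m+1}$ staircases together with a functor to $\cD$ from an explicit poset of triples determined by the staircase. For no $n\ge3$ can the simplices of $N\Sigma^n\cD$ be described, naturally in $\cD$, as the functors to $\cD$ from a family of posets.
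\end{thmalph}

The objects of $\Theta$ correspond to finite planar rooted trees. Their nerves are computed in Theorem~\ref{thm:C} and Proposition~\ref{prop:degenerate}; the former also allows arbitrary $\omega$-categories at the leaves.

\begin{thmalph}\label{ThmC}
Let $\theta$ be an object of $\Theta$. An $m$-simplex of $N\theta$ is the same as a family of monotone maps $h_t\colon V_t\to[r]$, one for each node $t$ of the tree of $\theta$, where $t_1,\dots,t_r$ are the children of $t$ and
\[
V_{\mathrm{root}}=[m],\qquad V_{t_i}=\{\text{edges $v\to w$ of $V_t$}\mid h_t(v)<i\le h_t(w)\}.
\]
Simplicial operators act by precomposition. The simplex is non-degenerate if and only if each pair $\{i,i+1\}\subseteq[m]$ is contained in a member of some $V_t$.
\end{thmalph}

As an application we find the order of growth of these nerves. If $\theta$ has dimension $n\ge3$, the logarithm of the number of non-degenerate $m$-simplices of $N\theta$ has exact order $m^{n-1}$ (Corollary~\ref{cor:growth}).

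We work with Steiner's chain complexes \cite{Steiner}. The idea of collapsing the two fibres of a map to $[1]$ in order to obtain a suspension is used for orientals in \cite{ORQuillen}, and for molecules by Chanavat \cite[\S2]{Chanavat}. The passage from suspensions to $(r+1)$-point suspensions is that of \cite[\S3]{ORDuskin}, which in turn follows Rezk \cite{Rezk}. Our chambers are modelled on the virtual chambers of de Loera, Ho\c{s}ten, Santos and Sturmfels \cite{DHSS}, in the case of cyclic polytopes. The link between cyclic polytopes and orientals goes back to Kapranov and Voevodsky \cite{KV}; see also \cite{LMP}.

\section{The Street nerve of iterated suspension $\omega$-categories}\label{sec:iterated}

All $\omega$-categories are strict, and $\Hom$ denotes the set of $\omega$-functors. We first collect what we need from \cite{Steiner}.

A \emph{based complex} $K$ is an augmented chain complex of free abelian groups with chosen bases. A chain is \emph{positive} if all its coefficients are non-negative, and morphisms are the augmented chain maps that preserve positivity. The cells of the $\omega$-category $\nu K$ are the tables $(z_q^-,z_q^+)_{q\ge0}$ of positive chains $z_q^\pm\in K_q$, almost all zero, with
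\[
\partial z_{q+1}^{\pm}=z_q^+-z_q^-\qquad\text{and}\qquad\varepsilon z_0^\pm=1.
\]
The \emph{atom} $\at b$ of a basis element $b$ of degree $d$ is the table with entries $0$ above degree $d$ and $b$ in degree $d$, and whose lower entries are determined by the first equation and the requirement that $\at b_q^-$ and $\at b_q^+$ be positive with disjoint supports. The complex is a \emph{strong Steiner complex} if all atoms are cells, and if the basis has a partial order in which each element comes after the negative terms and before the positive terms of its boundary.

\begin{thm}[{\cite[Prop.~3.7, Thm.~6.1]{Steiner}}]\label{thm:steiner}
If $K$ is a strong Steiner complex, then $\nu K$ is freely generated by its atoms. That is, its objects are the atoms of dimension $0$, and to extend an $\omega$-functor from the $(q-1)$-skeleton to the $q$-skeleton is to choose, for each $q$-dimensional atom, a $q$-cell with the required source and target.
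\end{thm}

A \emph{$q$-face} of $[m]$ is a subset $S=\{s_0<\dots<s_q\}$. Its facet $S\setminus s_i$ is called \emph{even} or \emph{odd} according to the parity of $i$. The faces form the basis of the normalized chain complex $O[m]$, with $\partial S=\sum_i(-1)^i(S\setminus s_i)$. We say that a face $v\subseteq S$ is \emph{lower in $S$} if every element of $S\setminus v$ has an odd number of elements of $v$ below it, and \emph{upper in $S$} if all these numbers are even. By \cite[Ex.~3.8]{Steiner}, $O[m]$ is a strong Steiner complex, and $\at S_q^-$ and $\at S_q^+$ are the sums of the lower and of the upper $q$-faces of $S$, respectively.

\begin{defn}
The $m$-th \emph{oriental} is $\cO[m]=\nu O[m]$. The \emph{Street nerve} of an $\omega$-category $\cC$ is given by $(N\cC)_m=\Hom(\cO[m],\cC)$.
\end{defn}

\begin{defn}
The \emph{suspension} $\Sigma\cC$ has two objects $x_0$ and $x_1$. The hom from $x_0$ to $x_1$ is $\cC$, the hom from $x_1$ to $x_0$ is empty, and the other two homs are terminal. The \emph{free $n$-cell} is $\bD_n=\Sigma^n[0]$.
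\end{defn}

Our aim is a class of $\omega$-categories that contains the orientals, and such that maps from a member to $\Sigma\cC$ are described by maps from other members to $\cC$. It is indexed by the following objects.

\begin{defn}\label{def:chamber}
An \emph{$n$-chamber} of $[m]$ is a set $V$ of $n$-faces such that
\begin{enumerate}
\item[(C1)] each $(n+1)$-face either has no facet in $V$, or has exactly one odd facet and exactly one even facet in $V$;
\item[(C2)] exactly one member of $V$ is lower in $[m]$.
\end{enumerate}
An $(n+1)$-face with odd facet $v\in V$ and even facet $w\in V$ is an \emph{edge} $v\to w$ of $V$. A map $h\colon V\to[r]$ is \emph{monotone} if $h(v)\le h(w)$ for all edges $v\to w$. For a face $S$, we write $V|_S$ for the directed graph formed by the members and edges of $V$ contained in $S$.
\end{defn}

If $v\in V$ and $z\notin v$, then $v\cup z$ is an edge. It leaves $v$ if an odd number of elements of $v$ lie below $z$, and it enters $v$ otherwise. So the sources of $V|_S$ are the members of $V$ that are lower in $S$, and its sinks are those that are upper in $S$. The only $0$-chamber is the set of all vertices, which we denote by $[m]$; it has an edge $a\to b$ whenever $a<b$.

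\begin{rmk}
The following picture explains the name, and is not used in any proof. Place $i\in[m]$ at $(i,i^2,\dots,i^n)\in\mathbb R^n$ and choose a generic point of the resulting cyclic polytope. The $n$-faces whose convex hull contains the point form a chamber. Its graph is the $1$-skeleton of the fibre over that point of the projection from the $m$-simplex.
\end{rmk}

Call a cocycle $\varphi\colon O[m]_n\to\mathbb Z$ \emph{positive} if it is non-negative on all $n$-faces. Its \emph{degree} on a face $S$ is
\[
\deg_S\varphi=\varphi\at S_n^-=\varphi\at S_n^+ ,
\]
and we write $\deg\varphi$ for $\deg_{[m]}\varphi$.

\begin{lem}\label{lem:degree}
If $\varphi$ is a positive cocycle and $S\subseteq S'$, then $\deg_S\varphi\le\deg_{S'}\varphi$.
\end{lem}

\begin{proof}
For $n=0$ the cocycle is constant and the degrees are equal. Let $n\ge1$. We may assume that $S'=S\cup z$ with $z\notin S$. Define the cone operator $\kappa_z$ on a face $\rho$ by $\kappa_z\rho=0$ if $z\in\rho$, and otherwise by $\kappa_z\rho=(-1)^p(\rho\cup z)$, where $p$ elements of $\rho$ lie below $z$. In positive degrees we have $\partial\kappa_z+\kappa_z\partial=\id$, so $\varphi=\varphi\kappa_z\partial$. Therefore
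\[
\deg_S\varphi=\sum_{\rho\text{ upper in }S}\varphi(\kappa_z\rho)-\sum_{\rho\text{ lower in }S}\varphi(\kappa_z\rho),
\]
where $\rho$ runs through $(n-1)$-faces. The same formula holds for $S'$, and there the faces containing $z$ contribute $0$. A face $\rho\subseteq S$ is upper in $S'$ exactly when it is upper in $S$ and $p$ is even. It is lower in $S'$ exactly when it is lower in $S$ and $p$ is odd. Thus the formula for $S'$ arises from the one for $S$ by deleting terms of the form $-\varphi(\rho\cup z)\le0$.
\end{proof}

\begin{prop}\label{prop:cocycle}
The indicator functions of $n$-chambers are exactly the positive $n$-cocycles of degree $1$. If $V$ is a chamber and $V|_S$ is non-empty, then $V|_S$ has no directed cycle, and it has a unique source and a unique sink. In particular, each of its vertices lies on a directed path from the source to the sink.
\end{prop}

\begin{proof}
The indicator function of a chamber is a cocycle by (C1) and has degree $1$ by (C2). Conversely, let $\varphi$ be positive of degree $1$. By Lemma~\ref{lem:degree}, $\varphi(v)=\deg_v\varphi\le1$ for each $n$-face $v$, so $\varphi$ is the indicator function of a set $V$, which satisfies (C2). For an $(n+1)$-face $e$, the numbers of odd and of even facets in $V$ both equal $\deg_e\varphi\le1$. This is (C1).

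If $S$ contains $v\in V$, then $1=\deg_v\varphi\le\deg_S\varphi\le1$, so $V|_S$ has one source and one sink. There are no directed cycles because $O[m]$ is a strong Steiner complex.
\end{proof}

\begin{defn}
Let $V$ be an $n$-chamber. The faces that contain no member of $V$ span a subcomplex of $O[m]$. We let $K(V)$ be the quotient, with degrees lowered by $n$ and with $\varepsilon v=1$ for $v\in V$. Its basis in degree $q$ consists of the $(n+q)$-faces that contain a member of $V$. We put $\cK(V)=\nu K(V)$. We also put $K(\varnothing)=0$, so that $\cK(\varnothing)$ is empty.
\end{defn}

For the $0$-chamber we get $\cK([m])=\cO[m]$.

\begin{prop}\label{prop:K}
The complex $K(V)$ is a strong Steiner complex. The entries in degree $q$ of the atom of a basis element $S$ are the images of the chains $\at S_{n+q}^{\pm}$ of $O[m]$.
\end{prop}

\begin{proof}
These images are positive, satisfy the boundary equations, and have disjoint supports below the top degree. So they form the atom. In degree $0$ they are the source and the sink of $V|_S$, by Proposition~\ref{prop:cocycle}, and hence have augmentation $1$. The order on the basis of $O[m]$ restricts to an order of the required kind.
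\end{proof}

Let $S$ be a basis element of degree $2$. The graph $V|_S$ is connected, and each of its vertices lies on exactly two edges. It therefore consists of two directed paths from its source to its sink. We call it a \emph{polygon} of $V$, and the two paths its \emph{sides}. In $K(V)$, the chain $\partial S$ is a cycle with coefficient $\pm1$ on each edge of the polygon, so it is the difference of the two sides.

\begin{defn}
We let $\Pi(V)$ be the category generated by the graph of $V$, subject to the relations that the two sides of each polygon are equal.
\end{defn}

By Theorem~\ref{thm:steiner}, for every $1$-category $\cD$ we have
\begin{equation}\label{eq:Pi}
\Hom(\cK(V),\cD)\cong\Hom(\Pi(V),\cD).
\end{equation}

Next we relate chambers of consecutive dimensions. For a monotone map $h\colon V\to[1]$ we put
\[
\delta h=\{\text{edges $v\to w$ of $V$}\mid h(v)=0,\ h(w)=1\}.
\]
If $h$ is extended by zero to an $n$-cochain, then the indicator function of $\delta h$ is the coboundary $h\partial$. If $h$ is constant, or if $V=\varnothing$, then $\delta h=\varnothing$.

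\begin{lem}\label{lem:cut}
Let $V$ be an $n$-chamber.
\begin{enumerate}
\item For a monotone map $h\colon V\to[1]$, a face $S$ contains a member of $\delta h$ if and only if $h$ takes both values on $V|_S$.
\item The assignment $h\mapsto\delta h$ is a bijection from the non-constant monotone maps $V\to[1]$ to the $(n+1)$-chambers all of whose members are edges of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
If $h$ takes both values on $V|_S$, then it is $0$ at the source and $1$ at the sink, and a path between these contains a member of $\delta h$. The converse in (1) is clear.

Let $v^-$ and $v^+$ be the source and the sink of $V$. For any integer-valued function $h$ on $V$, extended by zero, we have
\begin{equation}\label{eq:deg}
h\partial\at{[m]}_{n+1}^{-}=h(v^+)-h(v^-).
\end{equation}
So if $h\colon V\to[1]$ is monotone and non-constant, then $\delta h$ is a chamber by Proposition~\ref{prop:cocycle}. It determines $h$, because $h(v^-)=0$ and $V$ is connected.

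Conversely, let $W$ be an $(n+1)$-chamber consisting of edges of $V$. Define the weight of a directed path in $V$ to be the number of its edges in $W$. The two sides of a polygon have equal weight, since the indicator function of $W$ is a cocycle that vanishes on non-edges. We claim that all paths from $v^-$ to a vertex $v$ have the same weight $h(v)$, and argue by induction along the acyclic graph $V$. By the inductive hypothesis, the weight depends only on the last edge. Given two edges $v\cup z$ and $v\cup z'$ entering $v$, the polygon on $v\cup\{z,z'\}$ has sink $v$. A path from $v^-$ to its source, followed by either side, gives two paths of equal weight that end in the given edges. This proves the claim. Now $h$ is monotone, $h\partial$ is the indicator function of $W$, and $h(v^-)=0$. By \eqref{eq:deg} we have $h(v^+)=1$, so $h$ takes values in $[1]$ and $W=\delta h$.
\end{proof}

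\begin{prop}\label{prop:occurs}
Every $(n+1)$-chamber is of the form $\delta h$ for some $n$-chamber $V$ and some monotone map $h\colon V\to[1]$.
\end{prop}

\begin{proof}
For $n=0$ this is Lemma~\ref{lem:cut}(2). Let $n\ge1$, and let $\varphi$ be the indicator function of the given chamber. Define two non-negative $n$-cochains on $\rho=\{\rho_0<\dots<\rho_n\}$ by
\[
\psi^+(\rho)=\varphi(\kappa_0\rho),\qquad
\psi^-(\rho)=\sum_{\rho_0<i<\rho_1}\varphi(i-1,i,\rho_1,\dots,\rho_n).
\]
As in Lemma~\ref{lem:degree} we have $\psi^+\partial=\varphi$. We claim that $\psi^-\partial=-\varphi$. Let $e=\{e_0<\dots<e_{n+1}\}$ and put $\gamma_i=\varphi(i-1,i,e_2,\dots,e_{n+1})$. The facets omitting $e_0$ and $e_1$ together contribute $-\sum_{e_0<i\le e_1}\gamma_i$ to $\psi^-(\partial e)$. By the cocycle identity on the faces $\{i-1,i,e_1,\dots,e_{n+1}\}$, the other facets contribute
\[
\sum_{e_0<i<e_1}\bigl(\varphi(i,e_1,\dots,e_{n+1})-\varphi(i-1,e_1,\dots,e_{n+1})+\gamma_i\bigr)
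=-\varphi(e)+\sum_{e_0<i\le e_1}\gamma_i .
\]
This proves the claim, so $\psi=\psi^++\psi^-$ is a positive cocycle.

An upper $n$-face of $[m]$ has $\rho_1=\rho_0+1$, so $\psi^-$ vanishes on it. A lower $n$-face contains $0$, so $\psi^+$ vanishes on it. Hence
\[
\deg\psi=\psi^+\at{[m]}_n^+=\psi^+\partial\at{[m]}_{n+1}^+=\deg\varphi=1.
\]
Thus $\psi$ is the indicator function of a chamber $V$. Since $0\le\psi^+\le\psi$, we can take $h=\psi^+|_V$.
\end{proof}

For a monotone map $\alpha\colon[m']\to[m]$ and a set $V$ of $n$-faces of $[m]$, let $\alpha^*V$ be the set of $n$-faces $v$ of $[m']$ with $\alpha(v)\in V$. In particular, $\alpha$ is injective on each member of $\alpha^*V$. On indicator functions, this is precomposition with the chain map $\alpha_*\colon O[m']\to O[m]$.

\begin{lem}\label{lem:pullback}
If $V$ is a chamber or empty, then so is $\alpha^*V$, and $\alpha_*$ induces a morphism $K(\alpha^*V)\to K(V)$. If $h\colon V\to[1]$ is monotone, then so is $h\alpha\colon\alpha^*V\to[1]$, and $\delta(h\alpha)=\alpha^*(\delta h)$.
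\end{lem}

\begin{proof}
Whenever $\alpha^*V$ is a chamber or empty, the last sentence follows from $h\alpha_*\partial=h\partial\alpha_*$. So $\alpha^*V$ is always a chamber or empty, by induction on $n$, using Proposition~\ref{prop:occurs} and Lemma~\ref{lem:cut}(2). Finally, if a face $S$ contains no member of $\alpha^*V$, then $\alpha_*S$ is either zero or a face containing no member of $V$.
\end{proof}

We can now show that the $\omega$-categories $\cK(V)$ have the closure property we were looking for.

\begin{prop}\label{prop:key}
Let $V$ be a chamber or empty. There is a bijection
\[
\Hom(\cK(V),\Sigma\cC)\cong\coprod_{h\colon V\to[1]\text{ monotone}}\Hom(\cK(\delta h),\cC),
\]
natural in the $\omega$-category $\cC$, in which $h$ records the effect on objects. Precomposition with $\nu\alpha_*$ corresponds to $(h,F)\mapsto(h\alpha,F\circ\nu\alpha_*)$.
\end{prop}

\begin{proof}
For a strong Steiner complex $L$, let $\Sigma L$ be obtained by raising degrees by one and adding two basis elements $x_0,x_1$ in degree $0$, with $\partial b=x_1-x_0$ for each basis element $b$ of $L_0$. This is again a strong Steiner complex. It has no non-zero positive cycle of positive degree: the negative terms in the boundary of a minimal element of the support could not cancel. Hence the only cells of $\nu\Sigma L$ from $x_i$ to $x_i$ are identities. There are none from $x_1$ to $x_0$, and those from $x_0$ to $x_1$ are the cells of $\nu L$. Thus $\nu\Sigma L=\Sigma\nu L$.

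For a monotone map $h\colon V\to[1]$ define
\[
\pi_h\colon K(V)\to\Sigma K(\delta h)
\]
as follows. A member $v$ of $V$ is sent to $x_{h(v)}$. A basis element $S$ of positive degree is sent to $S$ if $h$ takes both values on $V|_S$, and to $0$ otherwise. By Lemma~\ref{lem:cut}(1), in positive degrees this is the projection between two quotients of $O[m]$. It commutes with the differential on edges by the definition of $\delta h$, so it is a morphism. By Proposition~\ref{prop:K}, $\nu\pi_h$ sends the atom of $S$ to the atom of $S$ if $h$ takes both values on $V|_S$, and to an identity of an object otherwise.

We send a pair $(h,F)$ to $\Sigma F\circ\nu\pi_h$. To see that this is a bijection, let $G\colon\cK(V)\to\Sigma\cC$ be given. Its effect on objects forces the choice of $h$, and this $h$ is monotone because $\Sigma\cC$ has no $1$-cell from $x_1$ to $x_0$. The $\omega$-functors $\Sigma\cK(\delta h)\to\Sigma\cC$ that fix $x_0$ and $x_1$ correspond bijectively to $\omega$-functors $F\colon\cK(\delta h)\to\cC$. So we must show that exactly one such $\overline G$ satisfies $\overline G\circ\nu\pi_h=G$.

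Suppose that $\overline G$ has been defined on the $(q-1)$-skeleton, where $q\ge1$, and satisfies this equation there. Each $q$-dimensional atom of $\Sigma K(\delta h)$ is the image of the corresponding atom $\at S$ of $K(V)$, so it must be sent to $G\at S$. By the inductive hypothesis this cell has the required source and target, and Theorem~\ref{thm:steiner} extends $\overline G$ uniquely to the $q$-skeleton. On any other $q$-dimensional atom of $K(V)$, both $G$ and $\overline G\circ\nu\pi_h$ give a cell from the same object $x_i$ to itself, and so they agree. Therefore the equation holds on the $q$-skeleton, which completes the induction.

Naturality in $\cC$ is clear. The last assertion follows from $\pi_h\circ\alpha_*=\Sigma\alpha_*\circ\pi_{h\alpha}$, which holds on basis elements.
\end{proof}

Let $\Fl_n(m)$ be the set of \emph{flags} $(V_0,\dots,V_n)$, where $V_j$ is a $j$-chamber of $[m]$ and each member of $V_{j+1}$ contains a member of $V_j$. The following is the precise form of Theorem~\ref{ThmA}.

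\begin{thm}\label{thm:A}
Let $\cC$ be an $\omega$-category and $n\ge1$. The $m$-simplices of $N\Sigma^n\cC$ are in natural bijection with the tuples $(h_0,\dots,h_{n-1},F)$ of monotone maps $h_j\colon V_j\to[1]$ and an $\omega$-functor $F\colon\cK(V_n)\to\cC$, where $V_0=[m]$ and $V_{j+1}=\delta h_j$. A simplicial operator $\alpha$ sends this tuple to $(h_0\alpha,\dots,h_{n-1}\alpha,F\circ\nu\alpha_*)$. Consequently
\[
(N\Sigma^n\cC)_m\cong\coprod_{(V_0,\dots,V_n)\in\Fl_n(m)}\Hom(\cK(V_n),\cC)\ \amalg\ \coprod_{j=0}^{n-1}\Fl_j(m)\times\{0,1\},
\]
and every $n$-chamber of $[m]$ occurs as some $V_n$.
\end{thm}

\begin{proof}
Start from $\cO[m]=\cK(V_0)$ and apply Proposition~\ref{prop:key} $n$ times. This gives the tuples and the simplicial structure. By Lemma~\ref{lem:cut}(2), sequences $(h_0,\dots,h_{j-1})$ of non-constant maps correspond to elements of $\Fl_j(m)$. If such a sequence is followed by one of the two constant maps on $V_j$, then $V_{j+1},\dots,V_n$ are empty and there is no further choice. This gives the displayed formula. The last assertion follows from Proposition~\ref{prop:occurs}.
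\end{proof}

\begin{ex}\label{ex:box}
Let $\alpha\colon[m]\to[n]$ be surjective, with fibres $B_0,\dots,B_n$. Pulling back the $n$-chamber $\{[n]\}$ of $[n]$ gives the \emph{box} $V$ of all faces that meet each $B_i$ exactly once. An edge changes one coordinate, upwards in $B_i$ if $i$ is even and downwards if $i$ is odd. The polygons are the triangles in one coordinate and the squares in two coordinates, so
\[
\Pi(V)=B_0\times B_1^{\op}\times B_2\times B_3^{\op}\times\cdots.
\]
Every $1$-chamber is a box, by Proposition~\ref{prop:occurs}. In that case $\Pi(V)\cong[k]\times[l]^{\op}$ and $K(V)\cong O[k]\otimes O[l]^\circ$, where $k+l=m-1$ and $\circ$ negates the differential. So for $n=1$ the theorem recovers the descriptions in \cite{ORDuskin} and \cite{ORQuillen}.
\end{ex}

\section{The Street nerve of double suspension $3$-categories}\label{sec:double}

For $n=2$, all the ingredients of Theorem~\ref{thm:A} can be written in closed form.

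\begin{defn}
A \emph{staircase} on $[m]$ consists of an integer $-1\le k\le m$ and a relation $\ll$ on $[m]$ such that
\begin{enumerate}
\item[(S1)] $a\ll c$ implies $a\le k<c$;
\item[(S2)] $a'\le a\ll c\le c'$ implies $a'\ll c'$.
\end{enumerate}
To a staircase we attach the set of triples
\[
P_\ll=\{(a,b,c)\in[m]^3\mid a\ll c,\ a\nll b,\ b\nll c\}.
\]
For two such triples we write $(a,b,c)\le(a',b',c')$ if
\[
\text{(I)}\quad a\le a',\ b\ge b',\ c\le c',\qquad\text{or}\qquad\text{(II)}\quad a'\nll c.
\]
\end{defn}

By (S2), each triple in $P_\ll$ satisfies $a<b<c$, and we regard it as a $2$-face.

Staircases are the pairs $(h_0,h_1)$ of Theorem~\ref{thm:A}. Indeed, $h_0$ is determined by the integer $k$ with $h_0^{-1}(0)=\{0,\dots,k\}$. Then $V_1$ consists of the pairs $a\le k<c$, and we let $a\ll c$ mean that $h_1(a,c)=0$. Condition (S2) says that $h_1$ is monotone. There are $\sum_k\binom{m+1}{k+1}=2^{m+1}$ staircases. An edge $\{a<b<c\}$ of $V_1$ goes from $(a,c)$ to $(b,c)$ if $b\le k$, and to $(a,b)$ if $b>k$. Together with (S1), this shows that $V_2=\delta h_1=P_\ll$.

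\begin{prop}\label{prop:thin}
For $u,v\in P_\ll$, the category $\Pi(P_\ll)$ has exactly one morphism from $u$ to $v$ if $u\le v$, and none otherwise. In particular, $\le$ is a partial order.
\end{prop}

\begin{proof}
Write $u=(a,b,c)$ and $v=(a',b',c')$. The edges leaving $u$ are the faces $u\cup z$ with $a<z<b$ or $z>c$. The target of such an edge is
\[
u^z=\begin{cases}
(z,b,c)&\text{if }a<z<b\text{ and }z\ll c,\\
(a,z,c)&\text{if }a<z<b\text{ and }z\nll c,\\
(a,b,z)&\text{if }z>c\text{ and }b\nll z,\\
(b,c,z)&\text{if }z>c\text{ and }b\ll z,
\end{cases}
\]
because (S1) and (S2) show in each case that this triple lies in $P_\ll$. Note that the first and the last entry never decrease along an edge.

\emph{Step 1: the case $a'\ll c$.} A path from $u$ to $v$ cannot use an edge $(a_1,b_1,c_1)\to(b_1,c_1,z)$ of the fourth kind, since $b_1\le a'\ll c\le c_1$ would contradict $b_1\nll c_1$. So if there is a path, then (I) holds and the path stays in the product of intervals $[a,a']\times[b',b]\times[c,c']$. Conversely, assume (I). This product lies in $P_\ll$ by (S2), because $a'\ll c$, $a\nll b$ and $b'\nll c'$. Its graph is that of a box, and its triangles and squares are polygons of $P_\ll$. By Example~\ref{ex:box} there is exactly one morphism from $u$ to $v$.

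\emph{Step 2: existence when $a'\nll c$.} In this case $a<a'$. Put $p=\min(a',b)$, so that $a<p\le b$, $p\nll c$ and $p\ll c'$. Let $q$ be minimal with $p\ll q$; then $q>c$. In the sequence
\[
(a,b,c),\quad(a,p,c),\quad(a,p,q-1),\quad(p,q-1,q)
\]
each term is equal to the next one or has an edge to it. The last term is lower in $\{p,\dots,m\}$, and this face contains $v$. By Proposition~\ref{prop:cocycle} the path continues to $v$. We now know that $\le$ is the reachability relation of the graph.

\emph{Step 3: uniqueness when $a'\nll c$.} We use induction on the maximal length of a path from $u$ to $v$. Let $Z$ be the set of $z$ such that $u\cup z$ leaves $u$ and $u^z\le v$. By induction and Step~1, all paths to $v$ that begin with $u\cup z$ represent the same morphism $f_z$. For distinct $z,z'\in Z$, the polygon on $u\cup\{z,z'\}$ has source $u$. If its sink is $\le v$, then $f_z=f_{z'}$. Recall that the sink is the unique member of $P_\ll$ that is upper in $u\cup\{z,z'\}$.

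If $c<z<z'$ lie in $Z$, the sink is $u^{z'}$, so $f_z=f_{z'}$. Next, every triple whose last entry is at most $c$ is $\le v$ by (II). So every $z$ with $a<z<b$ lies in $Z$, and all of these give the same morphism. It remains to show, when $b>a+1$ and $z'\in Z$ satisfies $z'>c$, that $f_{z'}=f_z$ for some $a<z<b$. There are three cases.
\begin{itemize}
\item If $a'\nll z'$, any $z$ works: the last entry of the sink is at most $z'$, so (II) applies.
\item If $b\ll z'$, any $z$ works: the sink is $(b,c,z')=u^{z'}$.
\item Otherwise $a'\ll z'$ and $b\nll z'$. Then $a<a'<b$, and the inequality $u^{z'}=(a,b,z')\le v$ must hold by (I). Take $z=a'$. The sink is $(a',b,z')$, which is $\le v$ by (I).\qedhere
\end{itemize}
\end{proof}

We obtain the first half of Theorem~\ref{ThmB}. The second half is proved in Appendix~\ref{sec:appendix}.

\begin{thm}\label{thm:double}
Let $\cD$ be a $1$-category. An $m$-simplex of $N\Sigma^2\cD$ is the same as a staircase $(k,\ll)$ on $[m]$ together with a functor from the poset $P_\ll$ to $\cD$. A simplicial operator $\alpha$ pulls back the subset $\{0,\dots,k\}$ and the relation $\ll$, and precomposes the functor with $(a,b,c)\mapsto(\alpha a,\alpha b,\alpha c)$.
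\end{thm}

\begin{proof}
Combine Theorem~\ref{thm:A}, the bijection \eqref{eq:Pi} and Proposition~\ref{prop:thin}.
\end{proof}

\begin{ex}
Let $m=4$ and $k=1$, and let $a\ll c$ mean that $c-a\ge3$. Then $P_\ll$ is the union of the two chains
\[
023<013<134<124\qquad\text{and}\qquad023<024<124.
\]
The $4$-simplices with this staircase are the commutative pentagons of this shape in $\cD$. So products of chains no longer suffice.
\end{ex}

\section{The Street nerve of the free $3$-cell}\label{sec:3cell}

Since $\bD_3=\Sigma^2[1]$, an $m$-simplex of $N\bD_3$ is a staircase $(k,\ll)$ together with a monotone map $g\colon P_\ll\to[1]$. We will record all three pieces of data in a single matrix of integers. This requires an auxiliary choice.

\begin{defn}
Let $-1\le s<t\le m+1$. The pair $(s,t)$ is a \emph{frame} of the simplex $(k,\ll,g)$ if
\begin{enumerate}
\item[(F1)] $s\le k<t$; moreover, for $a,c\in[m]$, we have $a\ll c$ if $a\le s$ and $c\ge t$, and $a\nll c$ if $a>s$ and $c<t$;
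\item[(F2)] $g(a,b,c)=1$ whenever $a>s$;
\item[(F3)] $g(a,b,c)=0$ whenever $c<t$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:frames}
The frames of a simplex form a non-empty lattice path, each step of which increases either $s$ or $t$ by one.
\end{lem}

\begin{proof}
For $0\le a\le k$ let $\tau(a)$ be the least $c$ with $a\ll c$, or $m+1$ if there is none. Put $\tau(-1)=k+1$ and $\tau(k+1)=m+1$. Then $\tau$ is weakly increasing, and (F1) says that $s\le k$ and $\tau(s)\le t\le\tau(s+1)$. These pairs form a lattice path from $(-1,k+1)$ to $(k,m+1)$. By (S1), condition (F3) holds on a non-empty initial segment of this path, and (F2) holds on a non-empty final segment. We must show that the two segments meet.

If they do not, there is a step from $(s,t)$ to $(s',t')$ such that (F2) fails at $(s,t)$ and (F3) fails at $(s',t')$. So there are triples $v=(a',b',c')$ and $u=(a,b,c)$ with $a'>s$, $g(v)=0$, $c<t'$ and $g(u)=1$. The pair $(s,t')$ is one of the two ends of the step, so (F1) gives $a'\nll c$. Then $u\le v$ by (II), which contradicts the monotonicity of $g$.
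\end{proof}

\begin{lem}\label{lem:matrices}
The $m$-simplices of $N\bD_3$ that admit the frame $(s,t)$ are in bijection with the matrices
\[
\beta\colon\{-1,\dots,s\}\times\{t,\dots,m+1\}\to\{s,\dots,t-1\}
\]
that are weakly increasing in both variables. Under this bijection:
\begin{enumerate}
\item for $s\ge0$, the pair $(s-1,t)$ is also a frame if and only if the last row $\beta(s,-)$ is constant at $t-1$;
\item for $t\le m$, the pair $(s,t+1)$ is also a frame if and only if the first column $\beta(-,t)$ is constant at $s$.
\end{enumerate}
\end{lem}

\begin{proof}
The first row and the last column encode the staircase. We define these entries in $\{-1,\dots,m\}$ by $\beta(-1,m+1)=k$ and
\begin{equation}\label{eq:border}
b\ll c\iff b\le\beta(-1,c),\qquad a\ll b\iff b>\beta(a,m+1),
\end{equation}
for $0\le a\le s$, $b\in[m]$ and $t\le c\le m$. By (S1), (S2) and (F1),
\[
s\le\beta(-1,t)\le\dots\le\beta(-1,m+1)\le\dots\le\beta(s,m+1)\le t-1.
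\]
Conversely, such a sequence comes from exactly one staircase satisfying (F1). Indeed, (F1) prescribes the relation on the pairs $(a,c)$ with $a>s$ and $c<t$. The two rules in \eqref{eq:border} prescribe it on all other pairs, and both give $a\ll c$ where they overlap. The displayed inequalities then give (S1) and (S2).

The remaining entries encode $g$. By (F1), no triple in $P_\ll$ has both $a>s$ and $c<t$. Call a triple \emph{central} if $a\le s$ and $c\ge t$. Conditions (F2) and (F3) prescribe $g$ on all other triples. Since the first and last entries are monotone on $P_\ll$, a map $g$ with these prescribed values is monotone if and only if it is monotone on the central triples. By (F1), two central triples can only be related by (I).

For $0\le a\le s$ and $t\le c\le m$, the triple $(a,b,c)$ lies in $P_\ll$ exactly when $\beta(-1,c)<b\le\beta(a,m+1)$. A weakly decreasing map $g(a,-,c)$ on this range is the same as a number $\beta(a,c)$ with
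\[
\beta(-1,c)\le\beta(a,c)\le\beta(a,m+1),
\]
through the rule that $g(a,b,c)=1$ if and only if $b\le\beta(a,c)$. If $\beta$ is weakly increasing, then $g$ respects (I). Conversely, suppose that $0\le a\le a'\le s$, $t\le c\le c'\le m$ and $\beta(a',c')<b$, where $b=\beta(a,c)$. Then
\[
\beta(-1,c)\le\beta(-1,c')<b\le\beta(a,m+1)\le\beta(a',m+1).
\]
So $(a,b,c)\le(a',b,c')$ are elements of $P_\ll$ on which $g$ takes the values $1$ and $0$, and $g$ is not monotone. This establishes the bijection.

For (1), the additional conditions imposed by the frame $(s-1,t)$ are that $s\nll c$ for all $c<t$, and that $g=1$ on all triples with first entry $s$. The former says that $\beta(s,m+1)=t-1$, and the latter then says that $\beta(s,c)=\beta(s,m+1)$ for all $c$. For (2), the additional conditions are that $a\nll t$ for all $a>s$, and that $g=0$ on all triples with last entry $t$. These say that $\beta(-1,t)=s$ and that $\beta(a,t)=\beta(-1,t)$ for all $a$.
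\end{proof}

By MacMahon's theorem \cite[\S7.21]{Stanley}, $\PP(A,B,C)$ is the number of $A\times B$ matrices with entries in $[C]$ that are weakly increasing in both variables. It is symmetric in $A$, $B$ and $C$.

\begin{prop}\label{prop:count}
Put $T_m=\sum\PP(p+1,q+1,r)$, summed over all $p,q,r\ge0$ with $p+q+r=m$. The number $\sigma_m$ of $m$-simplices of $N\bD_3$, and the number $\sigma_m'$ of non-degenerate ones, are
\[
\sigma_m=T_{m+1}-2T_m,\qquad\sigma'_m=\sum_{j=0}^m(-1)^{m-j}\binom mj\sigma_j.
\]
As $m\to\infty$, we have $\sigma_m'/\sigma_m\to1$ and $\log\sigma_m=\frac{m^2}{6}\log\frac{27}{16}+O(m\log m)$.
\end{prop}

\begin{proof}
A non-empty path has one more point than it has steps. By Lemma~\ref{lem:frames}, $\sigma_m$ is therefore the number of simplices with a chosen frame, minus the number of simplices with a chosen pair of consecutive frames. By Lemma~\ref{lem:matrices}, the frame $(s,t)$ is admitted by $\PP(p+1,q+1,r)$ simplices, where
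\[
(p,q,r)=(s+1,\ m+1-t,\ t-s-1).
\]
Summing over $(s,t)$ gives $T_{m+1}$. In cases (1) and (2) of that lemma, deleting the constant row or column lowers $p$ or $q$ by one. So each of the two kinds of step contributes $T_m$. The formula for $\sigma'_m$ is the binomial inversion of $\sigma_m=\sum_j\binom mj\sigma_j'$, which holds by the Eilenberg--Zilber lemma.

Let $M_j$ be the maximum of $\PP(A,B,C)$ subject to $A+B+C=j$. If $A\ge B+2$, then
\[
\frac{\PP(A-1,B+1,C)}{\PP(A,B,C)}=\prod_{d=B+1}^{A-1}\Bigl(1+\frac Cd\Bigr)\ge1,
\]
so the maximum is attained when $A$, $B$ and $C$ differ by at most one. Lemmas~\ref{lem:frames} and~\ref{lem:matrices} now give
\[
M_{m+3}\le\sigma_m\le\tbinom{m+3}{2}M_{m+3}.
\]
Since $\PP(A,B,C+1)/\PP(A,B,C)=\prod_{i=1}^A\frac{i+B+C}{i+C}$, the ratio $M_{j+1}/M_j$ grows at least exponentially in $j$. There are at most $m\sigma_{m-1}$ degenerate $m$-simplices, so $\sigma'_m/\sigma_m\to1$.

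Finally, $M_{3\ell}=H(\ell)^3H(3\ell)/H(2\ell)^3$, where $H(\ell)=\prod_{i=0}^{\ell-1}i!$. Stirling's formula gives $\log H(\ell)=\frac12\ell^2\log\ell-\frac34\ell^2+O(\ell\log\ell)$. Hence $\log M_{3\ell}=\frac32\ell^2\log\frac{27}{16}+O(\ell\log\ell)$, and the estimate follows because $M_j$ increases with $j$.
\end{proof}

The first values are as follows.
\[
\begin{array}{c|rrrrrrr}
m&0&1&2&3&4&5&6\\\hline
\sigma_m&2&4&10&32&124&556&2846\\
\sigma'_m&2&2&4&12&42&174&858
\end{array}
\]

\section{The Street nerve of iterated $(r+1)$-point suspension $\omega$-categories}\label{sec:trees}

We return to arbitrary dimensions, and allow suspensions to be pasted together at every level.

\begin{defn}
The \emph{$(r+1)$-point suspension} $\Sigma[\cC_1,\dots,\cC_r]$ has objects $x_0,\dots,x_r$. The hom from $x_i$ to $x_j$ is $\cC_{i+1}\times\dots\times\cC_j$ for $i\le j$ and is empty for $i>j$. Composition is concatenation.

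Let $\mathsf T$ be a finite planar rooted tree, with an $\omega$-category $\cC_t$ attached to each leaf $t$. If $\mathsf T$ consists of a single node $t$, put $\Sigma_{\mathsf T}\cC=\cC_t$. If the children of the root carry the subtrees $\mathsf T_1,\dots,\mathsf T_r$, with $r\ge1$, put
\[
\Sigma_{\mathsf T}\cC=\Sigma[\Sigma_{\mathsf T_1}\cC,\dots,\Sigma_{\mathsf T_r}\cC].
\]
\end{defn}

The objects of $\Theta$ are the $\omega$-categories obtained when every $\cC_t$ is terminal \cite{MZ,Berger}. The dimension of such an object is the height of its tree.

\begin{thm}\label{thm:C}
An $m$-simplex of $N\Sigma_{\mathsf T}\cC$ is the same as the following data:
\begin{itemize}
\item for each node $t$, with children $t_1,\dots,t_r$, a monotone map $h_t\colon V_t\to[r]$;
\item for each leaf $t$, an $\omega$-functor $F_t\colon\cK(V_t)\to\cC_t$.
\end{itemize}
Here $V_{\mathrm{root}}=[m]$ and
\[
V_{t_i}=\{\text{edges $v\to w$ of $V_t$}\mid h_t(v)<i\le h_t(w)\}.
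\]
For a node $t$ of height $j$, the set $V_t$ is a $j$-chamber or is empty. A simplicial operator $\alpha$ replaces $V_t$, $h_t$ and $F_t$ by $\alpha^*V_t$, $h_t\alpha$ and $F_t\circ\nu\alpha_*$. In particular, for an object of $\Theta$ a simplex is just a family $(h_t)_t$.
\end{thm}

\begin{proof}
As in \cite[\S3]{ORDuskin}, comparing homs shows that $\Sigma[\cC_1,\dots,\cC_r]$ is the full sub-$\omega$-category of $\Sigma\cC_1\times\dots\times\Sigma\cC_r$ on the objects $(x_1,\dots,x_1,x_0,\dots,x_0)$. Let $V$ be a chamber or empty. By Proposition~\ref{prop:key}, an $\omega$-functor $\cK(V)\to\Sigma[\cC_1,\dots,\cC_r]$ thus consists of monotone maps $h^1\ge\dots\ge h^r$ from $V$ to $[1]$, together with $\omega$-functors $\cK(\delta h^i)\to\cC_i$. Such a sequence of maps is the same as one monotone map $h=\sum_ih^i\colon V\to[r]$, and $\delta h^i$ consists of the edges $v\to w$ with $h(v)<i\le h(w)$. Hence
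\[
\Hom(\cK(V),\Sigma[\cC_1,\dots,\cC_r])\cong\coprod_{h\colon V\to[r]\text{ monotone}}\ \prod_{i=1}^r\Hom(\cK(\delta h^i),\cC_i),
\]
compatibly with simplicial operators. Each $\delta h^i$ is a chamber or empty, by Lemma~\ref{lem:cut}. So we can apply this formula at each non-leaf node in turn, starting from $\cK([m])=\cO[m]$ at the root.
\end{proof}

The next criterion completes the proof of Theorem~\ref{ThmC}.

\begin{prop}\label{prop:degenerate}
Let $\theta$ be an object of $\Theta$ and $0\le i<m$. An $m$-simplex $(h_t)_t$ of $N\theta$ lies in the image of the degeneracy $s_i$ if and only if no member of any $V_t$ contains both $i$ and $i+1$.
\end{prop}

\begin{proof}
The condition is necessary, because the codegeneracy $s^i$ is injective on each member of a set of the form $(s^i)^*V$. Conversely, assume the condition. Let $\alpha=d^{i+1}s^i\colon[m]\to[m]$, which sends $i+1$ to $i$ and fixes all other elements. It suffices to show that $\alpha$ fixes the simplex.

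We have $\alpha^*V_{\mathrm{root}}=V_{\mathrm{root}}$. Suppose that $\alpha^*V_t=V_t$, and let $v\in V_t$ satisfy $\alpha(v)\ne v$. Then $v$ and $\alpha(v)$ are the two ends of the edge $v\cup i$, which contains both $i$ and $i+1$. This edge belongs to no $V_{t_j}$, so $h_t(\alpha(v))=h_t(v)$. Thus $h_t\alpha=h_t$, and Lemma~\ref{lem:pullback} gives $\alpha^*V_{t_j}=V_{t_j}$ for all children $t_j$. We conclude by induction on the height of $t$.
\end{proof}

\begin{cor}\label{cor:growth}
Let $\theta$ be an object of $\Theta$ of dimension $n\ge3$. There are constants $0<c<C$ such that, for all large $m$, the number of $m$-simplices of $N\theta$ and the number of non-degenerate ones both lie between $2^{cm^{n-1}}$ and $2^{Cm^{n-1}}$.
\end{cor}

\begin{proof}
For the upper bound, we show that a $j$-chamber $V$ has at most $4^{(m+1)^j}$ monotone maps to $[1]$. This is clear for $j\ge1$ once we know that, for fixed $\rho=(v_2,\dots,v_j)$, such a map has at most $4^{m+1}$ possible restrictions to the members of the form $(a,b,\rho)$. If $(a,b,\rho)$ and $(a',b',\rho)$ are members with $a\le a'$ and $b\ge b'$, then the first is lower in their union. So it has a path to the second, by Proposition~\ref{prop:cocycle}. The restriction is therefore monotone on a subposet of $[m]\times[m]^{\op}$. It extends to a monotone map on the whole of $[m]\times[m]^{\op}$, and there are $\binom{2m+2}{m+1}\le4^{m+1}$ of these. The $0$-chamber is the one exception to the bound; it has $m+2\le4^{m+1}$ monotone maps to $[1]$.

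A monotone map to $[r]$ is determined by $r$ monotone maps to $[1]$, and nodes with children have height at most $n-1$. By Theorem~\ref{thm:C} there are thus at most $4^{E(m+1)^{n-1}}$ simplices of dimension $m$, where $E$ is the number of edges of the tree.

For the lower bound we may assume that $\theta=\bD_n$, since a branch of maximal length gives an embedding $\bD_n\hookrightarrow\theta$. Put $\ell=\lfloor(m+1)/n\rfloor$. Let $V$ be the box of a surjection $[m]\to[n-1]$ whose fibres have sizes $\ell_i\in\{\ell,\ell+1\}$, and fix a flag ending in $V$. By Theorem~\ref{thm:A}, distinct monotone maps $g\colon V\to[1]$ give distinct $m$-simplices.

Identify the poset $\Pi(V)$ with $\prod_i\{0,\dots,\ell_i-1\}$, with coordinates $y_i$. The level $\sum_iy_i=\ell-1$ has $\binom{\ell+n-2}{n-1}$ elements. For each $i$ and each $0\le j\le\ell_i-2$, mark one point of this level with $y_i=j$. At most $m$ points are marked. Let $g$ be $0$ below the level and at the marked points, $1$ above the level, and arbitrary elsewhere. Then $g$ is monotone. Any two consecutive elements of the same fibre lie in a member of $\delta g$, namely an edge leaving a marked point. Any two elements of different fibres lie in a member of $V$. By Proposition~\ref{prop:degenerate} the simplex is non-degenerate. This gives at least $2^{\binom{\ell+n-2}{n-1}-m}$ non-degenerate simplices, which suffices because $n-1\ge2$.
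\end{proof}

\begin{rmk}
We have no closed formula like that of Proposition~\ref{prop:count} for $\bD_n$ with $n\ge4$. Theorem~\ref{thm:A} shows what such a count involves. The simplices of $N\bD_4$ over a flag ending in a box are the solid partitions in that box. For the box with $n$ fibres of size two, the simplices of $N\bD_n$ over such a flag are counted by the $n$-th Dedekind number.
\end{rmk}

\appendix

\section{An explicit counterexample}\label{sec:appendix}

We finish by showing that Proposition~\ref{prop:thin} has no analog for higher chambers, which completes the proof of Theorem~\ref{ThmB}.

\begin{prop}\label{prop:counter}
For every $n\ge3$ there is an $n$-chamber $V$ of $[n+3]$ such that $\Pi(V)$ has two distinct parallel morphisms. Consequently, the functor $\cD\mapsto(N\Sigma^n\cD)_{n+3}$ on $1$-categories is not a coproduct of functors represented by posets.
\end{prop}

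\begin{proof}
For $n=3$, consider the following set of $3$-faces of $[6]$:
\[
V=\{0236,\ 0136,\ 0246,\ 0146,\ 0256,\ 0125,\ 0135,\ 1456,\ 1345,\ 1245\}.
\]
Each arrow below is labelled by a $4$-face, and goes from an odd facet to an even facet of that face.
\[
\begin{array}{lll}
0236\xrightarrow{01236}0136\quad&0236\xrightarrow{02346}0246\quad&0236\xrightarrow{02356}0256\\[3pt]
0136\xrightarrow{01356}0135&0136\xrightarrow{01346}0146&0246\xrightarrow{01246}0146\\[3pt]
0246\xrightarrow{02456}0256&0146\xrightarrow{01456}1456&0256\xrightarrow{01256}0125\\[3pt]
0125\xrightarrow{01235}0135&0125\xrightarrow{01245}1245&0135\xrightarrow{01345}1345\\[3pt]
1456\xrightarrow{13456}1345&1456\xrightarrow{12456}1245&1345\xrightarrow{12345}1245
\end{array}
\]
The fifteen labels are distinct, so they account for all thirty inclusions of a member of $V$ in a $4$-face. This proves (C1). The only source is $0236$, which proves (C2).

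There are two paths
\begin{gather*}
0246\to0146\to1456\to1345,\\
0246\to0256\to0125\to0135\to1345.
\end{gather*}
A defining relation of $\Pi(V)$ can change the first edge of a path starting at $0246$ only if it comes from a polygon with source $0246$. Just two edges leave this vertex, so the only such polygon is the one on $012456$. Its sink is $1245$, which has no outgoing edge and so lies on no path to $1345$. Hence the relations preserve the first edge of a path from $0246$ to $1345$, and the two paths represent different morphisms.

If $V$ is an $n$-chamber of $[m]$, then $\{v\cup\{m+1\}\mid v\in V\}$ is an $(n+1)$-chamber of $[m+1]$ with the same graph and the same polygons. This gives examples for all $n\ge3$.

By Theorem~\ref{thm:A} and \eqref{eq:Pi}, the functor $\cD\mapsto(N\Sigma^n\cD)_{n+3}$ is a coproduct of representable functors, one of which is represented by $\Pi(V)$. The summands of such a decomposition are determined by the functor, since they correspond to the connected components of its category of elements. By the Yoneda lemma, so are the representing categories up to isomorphism, and $\Pi(V)$ is not a poset.
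\end{proof}

\end{document}
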